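\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Bl}[1]{\widetilde{#1}}
\newcommand{\Nklt}{\operatorname{Nklt}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{ex}{Example}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}

\title{Chern Numbers Beyond Log-Terminal Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine which Chern numbers extend to singular varieties as local, crepant invariants, for every bound on the dimension of the non-log-terminal locus. With no bound, only the combinations of the numbers $\chi(K^m)$ extend. In dimension at least three, neither the elliptic genus nor the Euler number extends even to isolated Gorenstein log-canonical singularities. We solve the same problem for Hodge numbers, and show that the crepant invariants of normal surfaces which are polynomial in the discrepancies are classified by cusp forms.
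\end{abstract}
\maketitle

\section{Introduction}
Mirror symmetry and the McKay correspondence both call for invariants of a singular variety which behave like the invariants of a crepant resolution, whether or not one exists. Let $f:X\to Z$ be a log resolution with $K_X=f^*K_Z+\sum_I(\alpha_i-1)D_i$. If $Z$ is log-terminal, so that all $\alpha_i>0$, Batyrev \cite{B} defines the stringy Euler number
\begin{align}\label{stringy}
e_{str}(Z)=\sum_{J\subset I}e(D_J^o)\prod_{j\in J}\frac{1}{\alpha_j},
\end{align}
where $D_J^o$ is the set of points lying on exactly the divisors indexed by $J$. He refines it to the stringy $E$-function. Borisov and Libgober \cite{BLSing,BL} and Wang \cite{CLW} extend the elliptic genus to the same class of varieties. Totaro \cite{T} proved that a Chern number which is unchanged by flops must come from the elliptic genus. Thus it is known exactly which Chern numbers can be defined for log-terminal varieties.

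These formulas have poles at $\alpha_i=0$, and the problem of going further was raised in \cite{BLSing}. Veys extended the stringy $E$-function to normal surfaces without strictly log-canonical points \cite{Veys}. Waelder \cite{Wa} then defined an elliptic genus for all normal surfaces, by adding correction terms read off from the resolution graph. In higher dimensions there are Veys' stringy zeta functions \cite{Veys2}, which depend on an auxiliary variable. Recent constructions of stringy cohomology, such as \cite{HSU}, still assume log-terminality.

In this paper we determine how much of the theory survives beyond log-terminal singularities, in every dimension. We require only two properties of an extension, both shared by (\ref{stringy}) and by the singular elliptic genus. It should be unchanged by crepant morphisms, and the correction contributed by the singularities should depend only on a neighborhood of the singularities. No formula for the correction is assumed.

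Theorem \ref{main} gives the answer for varieties whose non-log-terminal locus has dimension at most $s$. The Chern numbers which extend are spanned by the Riemann--Roch numbers $\chi(K^m)$ and by the part of the elliptic genus which is divisible by $c_1^{s+1}$. The case $s=-1$ is the result of Totaro, Borisov--Libgober and Wang. For $s\geq n-3$ only the Riemann--Roch numbers remain. These span all Chern numbers of surfaces, by Noether's formula, but already for threefolds they miss the Euler number. So no choice of correction terms can carry the birational invariant of pairs constructed in \cite{Wa} to higher dimensions. Theorem \ref{hodge} shows that, of the Hodge numbers, only the $h^{p,0}$ extend.

The obstruction is geometric. A cone over a Calabi--Yau manifold has crepant partial resolutions whose only singular point is again a cone. We find two of them with the same singularity and with different Chern numbers. The difference is computed by an addition formula for the Weierstrass $\zeta$-function, and it turns out to account for all the relations.

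For surfaces there is no obstruction, and the question is instead how many invariants there are. In Theorem \ref{surfaces} we classify those given by polynomials in the discrepancies. Besides two classical ones, there is one for each cusp form for $SL_2(\Z)$.

\section{Preliminaries}
All varieties are irreducible, normal and projective over $\C$, unless we say otherwise.

\subsection{Elliptic function identities}
Let $\sigma$, $\zeta=\sigma'/\sigma$ and $\wp=-\zeta'$ be the Weierstrass functions of a variable lattice. Let $\mathcal F$ be the field of meromorphic functions of $z$ and of the two periods. The functions
$$b=\wp(z),\qquad c=\wp'(z),\qquad d=\wp''(z)$$
are algebraically independent. We grade $R=\Q[b,c,d]\subset\mathcal F$ by giving them weights $2,3,4$. Since $g_2=12b^2-2d$ and $g_3=4b^3-g_2b-c^2$, the ring $R$ contains $g_2$, $g_3$ and all derivatives of $\wp$ at $z$. For $\alpha>0$ put
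$$\Phi_\alpha(x)=\frac{\sigma(x+\alpha z)}{\sigma(x)\sigma(\alpha z)}e^{-\alpha\zeta(z)x},\qquad \Phi=\Phi_1.$$
Taylor expansion gives
\begin{align}\label{log}
\log\big(x\Phi(x)\big)=-\frac b2x^2-\frac c6x^3+\frac{b^2-d}{20}x^4+\cdots\ \in R[[x]].
\end{align}
We will use the Frobenius--Stickelberger addition formula in the form
\begin{align}\label{addition}
\frac{\Phi(x)\Phi(y)}{\Phi(x+y)}=\zeta(x)+\zeta(y)+\zeta(z)-\zeta(x+y+z).
\end{align}

\subsection{The Elliptic Genus}
Let $k$ be a variable of weight $1$, and let $Q(x)=e^{kx}x\Phi(x)$. If $X$ is a smooth $n$-fold with Chern roots $x_i$, write $Q(TX)=\prod Q(x_i)$. The complex elliptic genus of Krichever and H\"ohn \cite{H} is
$$\varphi(X)=\int_XQ(TX)=\sum_jk^j\varphi_j(X),\qquad \varphi_j(X)=\int_X\frac{c_1^j}{j!}\prod_ix_i\Phi(x_i)\in R_{n-j}.$$
We call the coefficients of the monomials in $\varphi_j$ the \emph{elliptic numbers of order $j$}. They are Chern numbers divisible by $c_1^j$. By a Chern number we always mean a rational linear function on the bordism group $MU_{2n}\otimes\Q$.

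We need Totaro's theorem \cite[Theorem 4.1]{T}: the kernel of $\varphi:MU_*\otimes\Q\to R[k]$ is spanned by differences $X_1-X_2$ of smooth projective varieties related by a classical flop. Here $X_1$ and $X_2$ are the two small resolutions of a projective variety whose singularities are locally the product of a threefold node and a smooth variety.

Setting $c=d=0$ degenerates the lattice, and $x\Phi(x)$ becomes $\sqrt{3b}\,x/\sinh(\sqrt{3b}\,x)$. So the coefficient of $k^jb^i$ in $\varphi$ is a nonzero multiple of $c_1^j\hat A_i$. Since $\chi(X,K_X^m)=\int_Xe^{(1/2-m)c_1}\hat A$, these coefficients span the same space as the numbers $\chi(X,K_X^m)$, $m\in\Z$. We call its elements \emph{Riemann--Roch numbers}.

\subsection{Definitions from singularity theory}
Let $Z$ be $\Q$-Gorenstein. A log resolution is a birational morphism $f:X\to Z$ from a smooth variety, together with a simple normal crossing divisor $D=\bigcup D_i$ containing the exceptional locus. The log discrepancies $\alpha_i$ are defined by
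$$K_X=f^*K_Z+\sum(\alpha_i-1)D_i.$$
The non-log-terminal locus $\Nklt(Z)$ is the image of the $D_i$ with $\alpha_i\leq0$. The variety is log-canonical if all $\alpha_i\geq0$. A birational morphism $g:Z'\to Z$ is crepant if $K_{Z'}=g^*K_Z$. Gorenstein will mean Cohen--Macaulay with $K_Z$ Cartier.

A blow-up of $(X,D)$ is \emph{admissible} if its center $Y$ is smooth and irreducible and has normal crossings with $D$. The new divisor has log discrepancy
\begin{align}\label{new}
\operatorname{codim}Y+\sum_{D_i\supset Y}(\alpha_i-1).
\end{align}
We allow $Y$ to be a divisor not in $D$, in which case we are only adjoining a component with $\alpha=1$. By principalization and weak factorization \cite{AKMW}, any two log resolutions are joined by a chain of admissible blow-ups and blow-downs of log resolutions of $Z$.

\section{Singular Chern Numbers}
\subsection{Definitions and Notation}
\begin{defn}\label{Def}\rm
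Let $\gamma$ be a $\Q$-valued invariant of smooth $n$-folds. Let $\mathcal C$ be a class of $\Q$-Gorenstein $n$-folds containing the smooth ones. A \emph{stringy extension} of $\gamma$ to $\mathcal C$ is a function $I:\mathcal C\to\Q$ which equals $\gamma$ on smooth varieties and has the following properties.

(C) If $Z'\to Z$ is a crepant morphism between members of $\mathcal C$, then $I(Z')=I(Z)$.

(L) Let $Z_1,Z_2\in\mathcal C$, and let $X_i\to Z_i$ be log resolutions which are isomorphisms over the smooth loci. Suppose these two morphisms become isomorphic over Zariski open neighborhoods of the singular loci. Then
$$I(Z_1)-\gamma(X_1)=I(Z_2)-\gamma(X_2).$$
\end{defn}

Suppose an invariant of normal crossing pairs is unchanged by admissible blow-ups, and is given by $\gamma(X)$ plus terms computed near the divisor. Evaluating it on a log resolution then gives a stringy extension of $\gamma$. This is how the invariants of \cite{B,BLSing,Wa} are constructed.

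Fix $n$. For $s\geq-1$ let $\mathcal V_s$ be the class of $\Q$-Gorenstein $n$-folds with $\dim\Nklt(Z)\leq s$. Let $\mathcal G_s\subset\mathcal V_s$ consist of those which are Gorenstein and log-canonical. Thus $\mathcal V_{-1}$ is the class of log-terminal varieties, and $\mathcal V_{n}$ contains every $\Q$-Gorenstein $n$-fold.

\subsection{The classification}
\begin{thm}\label{main}
For a Chern number $\gamma$ in dimension $n$, the following are equivalent.
\begin{enumerate}
\item $\gamma$ has a stringy extension to $\mathcal V_s$.
\item $\gamma$ has a stringy extension to $\mathcal G_s$.
\item $\gamma$ is a linear combination of Riemann--Roch numbers and of elliptic numbers of order greater than $s$.
\end{enumerate}
\end{thm}

Clearly (1) implies (2). We prove that (3) implies (1) in Section \ref{invariance}, and that (2) implies (3) in Section \ref{obstruction}.

\begin{cor}\label{cor}
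A Chern number has a stringy extension to all Gorenstein log-canonical $n$-folds if and only if it is a Riemann--Roch number. It then extends to all $\Q$-Gorenstein $n$-folds. For $n\geq3$ the Euler number has no stringy extension to $\mathcal G_0$.
\end{cor}
\begin{proof}
Since $R_m$ involves only $b$ for $m\leq2$, every elliptic number of order at least $n-2$ is a Riemann--Roch number. This gives the first two statements.

The series $Q(x)=1+x$ is the specialization $(k,b,c,d)=(1,1,-2,6)$, and its genus is the Euler number. For $n\geq3$ one of $cb^i$, $db^i$ has weight $n$ for some $i$, and the specialization is nonzero on it. So the Euler number does not satisfy (3) for $s=0$.
\end{proof}

The $\chi_y$ genus and the elliptic genus determine the Euler number linearly, so they do not extend either.

\begin{rmk}\rm
The theorem concerns (C) and (L) together. If we drop (C), we may simply evaluate $\gamma$ on a functorial resolution. The theorem also says nothing about invariants, like those of \cite{Veys2}, which depend on a preferred birational model.
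\end{rmk}

\section{Birational Invariance}\label{invariance}
For a log resolution $f:(X,D)\to Z$, define the class
$$\mathcal E(X,D)=\prod_{TX}x_i\Phi(x_i)\prod_{\alpha_i>0}\frac{\Phi_{\alpha_i}(D_i)}{\Phi(D_i)}\ \in\ CH^*(X)\otimes\mathcal F.$$
The divisors with $\alpha_i\leq0$ are omitted.

The same formula defines a class for any normal crossing pair with all $\alpha_i>0$. For such a pair, the change of variable formula \cite[Theorem 3.5]{BL} (see also \cite{CLW}) states that
\begin{align}\label{change}
g_*\mathcal E(\Bl X,\Bl D)=\mathcal E(X,D)
\end{align}
when $g$ is an admissible blow-up whose exceptional divisor is labeled by (\ref{new}). The class in \cite{BL} is written with theta functions. Up to a rescaling of the variables, it differs from ours by the exponential of a multiple of $K_X-\sum(\alpha_i-1)D_i$. This divisor is compatible with pull-back, so the two forms of (\ref{change}) are equivalent.

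\begin{prop}\label{exist}
Let $Z\in\mathcal V_s$ and $j>s$. Then
$$\varphi_j(Z)=\int_X\frac{(-f^*K_Z)^j}{j!}\,\mathcal E(X,D)$$
is independent of the log resolution, and satisfies {\rm (C)} and {\rm (L)}. For every $\Q$-Gorenstein $Z$ and $m\in\Z$, the same is true of $\int_Xe^{mf^*K_Z}\operatorname{td}(X)$.
\end{prop}
\begin{proof}
It suffices to consider an admissible blow-up $g:\Bl X\to X$ with center $Y$. There are two cases.

CASE $1$: $Y$ lies in no $D_i$ with $\alpha_i\leq0$. Then (\ref{new}) is positive, and is unchanged if those divisors are deleted from $D$. So (\ref{change}) applies, and the projection formula gives the result.

CASE $2$: $Y\subset D_i$ with $\alpha_i\leq0$. The classes $g_*\mathcal E(\Bl X,\Bl D)$ and $\mathcal E(X,D)$ agree on $X\setminus Y$, so their difference is pushed forward from $Y$. But $f(Y)\subset\Nklt(Z)$ has dimension less than $j$. Hence $(f^*K_Z)^j$ annihilates $CH_*(Y)$, and the integral is again unchanged.

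The second integral is unchanged because $g_*\operatorname{td}(\Bl X)=\operatorname{td}(X)$.

If $Z'\to Z$ is crepant, a common log resolution has the same $\alpha_i$ and the same pull-back of the canonical class for both varieties. This proves (C).

For (L), substitute $f^*K_Z=K_X-\sum(\alpha_i-1)D_i$ in either integral. The terms involving no $D_i$ give the corresponding Chern number of $X$. Every other term is an integral over some $D_i$ of a polynomial in the restrictions of the $D_l$ and of the Chern classes of $X$. Such a term depends only on the resolution over a neighborhood of the singular locus.
\end{proof}

\begin{proof}[Proof that {\rm (3)} implies {\rm (1)}]
An elliptic number of order $j$ has the form $\ell\circ\varphi_j$, where $\ell:R\to\Q$ is linear. Extend $\ell$ to a $\Q$-linear function on $\mathcal F$. For $j>s$, Proposition \ref{exist} shows that $\ell(\varphi_j(Z))$ is a stringy extension. The second part of the proposition extends $\chi(K^m)$.
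\end{proof}

\section{The Log-Canonical Obstruction}\label{obstruction}
\subsection{Two crepant models of a cone}
Let $E$ be a smooth variety of dimension at least $2$, with trivial canonical bundle and with $H^i(E,\OO_E)=0$ for $0<i<\dim E$. For an ample divisor $\Lambda$ on $E$, let $P(\Lambda)$ be the $\Proj^1$-bundle which compactifies the total space of $\OO(-\Lambda)$. Contracting the zero section gives the projective cone $C(\Lambda)$.

The total space has a volume form with a simple pole along the zero section and no other zeros or poles. So $K_{C(\Lambda)}$ is Cartier, and the zero section has log discrepancy $0$. The cone is Cohen--Macaulay, because $H^i(E,m\Lambda)=0$ for $0<i<\dim E$ and all $m\in\Z$ by Kodaira vanishing. Thus the vertex is an isolated Gorenstein log-canonical singularity.

Fix an ample divisor $L$ and a base point free divisor $H\not\sim0$ on $E$. Choose smooth divisors $S\in|2H|$ and $S',S''\in|H|$. Identify $E$ with the zero section of $P(L)$, and with its proper transforms. Define:
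\begin{itemize}
\item $W_1$, the blow-up of $P(L)$ along $S\subset E$;
\item $W_2$, the blow-up of $P(L)$ along $S'\subset E$ and then along $S''\subset E$.
\end{itemize}

\begin{prop}\label{models}
For $i=1,2$ there is a birational morphism $W_i\to Z_i$ to a projective variety, which contracts $E$ to a point and is an isomorphism elsewhere. Each $Z_i$ has a crepant morphism to $C(L)$. Over a Zariski neighborhood of the singular point, both $W_i\to Z_i$ are isomorphic to the standard resolution of the affine cone over $(E,L+2H)$.
\end{prop}
\begin{proof}
Let $T$ be a smooth divisor in the zero section of $P(\Lambda)$. The blow-up along $T$ is also the blow-up of $P(\Lambda+T)$ along the copy of $T$ in the section at infinity; this is the usual elementary transformation. Hence $W_1$ maps to $P(L)$ and $P(L+2H)$, and $W_2$ maps to $P(L)$, $P(L+H)$ and $P(L+2H)$. In both cases the last map is an isomorphism away from the section at infinity.

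Compose with the contractions to the cones. Let $W_i\to Z_i$ be the connected part of the Stein factorization of the resulting map to the product of the cones. It contracts $E$ to a point.

We check that no other curve is contracted. Every component of a fiber of $W_i\to E$ maps isomorphically onto a fiber of one of the bundles, and so is not contracted. Any other curve maps onto a curve of $P(L+2H)$. That curve is contracted in $C(L+2H)$ only if it lies in the zero section, whose preimage is $E$. So $W_i\to Z_i$ is an isomorphism away from $E$.

Over the affine cone, the morphism $Z_i\to C(L+2H)$ is finite and birational, hence an isomorphism. This proves the last statement.

Each blow-up has a center of codimension $2$ contained in $E$. So $K_{W_i}+E$ is the pull-back of $K_{P(L)}+E$. These divisors are the pull-backs of $K_{Z_i}$ and $K_{C(L)}$ respectively, so $Z_i\to C(L)$ is crepant.
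\end{proof}

\begin{cor}\label{relation}
Let $B$ be a smooth variety with $\dim B\leq s$ and $\dim B+\dim E+1=n$. If $\gamma$ has a stringy extension to $\mathcal G_s$, then $\gamma(W_1\times B)=\gamma(W_2\times B)$.
\end{cor}
\begin{proof}
The varieties $Z_i\times B$ and $C(L)\times B$ lie in $\mathcal G_s$. By (C), $I(Z_1\times B)=I(C(L)\times B)=I(Z_2\times B)$. Now apply (L).
\end{proof}

\begin{ex}\label{quartic}\rm
Let $E$ be a smooth quartic surface, and let $L=H$ be the hyperplane class. Then $S$ has genus $9$, while $S'$ and $S''$ have genus $3$. So
$$e(W_1)-e(W_2)=e(S)-e(S')-e(S'')=-8.$$
The threefolds $Z_1$ and $Z_2$ are crepant over the same quartic cone, and each has one singular point. The two singularities are isomorphic, but the Euler numbers differ by $8$.
\end{ex}

\subsection{The elliptic genus of the two models}
Put
$$G(x)=\zeta(z)-\zeta(z+x)=\sum_{i\geq1}\wp^{(i-1)}(z)\frac{x^i}{i!}.$$

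\begin{lem}\label{difference}
Let $u=c_1(H)$. Then
$$\varphi(W_1)-\varphi(W_2)=\int_EQ(TE)\big(G(2u)-2G(u)\big).$$
\end{lem}
\begin{proof}
Let $F(x)=Q(x)/x=e^{kx}\Phi(x)$. Consider a smooth variety $W$ containing $E$ as a divisor with normal class $\nu$, and a smooth divisor $T\subset E$ of class $t$. The normal bundle $N$ of $T$ in $W$ has Chern roots $t$ and $\nu$. The blow-up $\Bl W$ along $T$ satisfies
$$\varphi(\Bl W)-\varphi(W)=\int_TQ(TT)\big(F(\nu)F(t-\nu)+F(t)F(\nu-t)-F(t)F(\nu)\big).$$
The expression in parentheses is a power series, since the poles cancel.

To verify this standard formula, recall that the change in Chern numbers depends only on $T$ and the Chern classes of $N$. So we may take $W$ to be the projective completion of a split bundle $N$, and localize with respect to the torus which scales the two summands. The blow-up replaces the fixed component $T$, with normal classes $(t,\nu)$, by two copies with normal classes $(\nu,t-\nu)$ and $(t,\nu-t)$. The other fixed components are unchanged.

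By adjunction, integration of $Q(TT)$ over $T$ is integration of $Q(TE)/F(t)$ over $E$. The factors $e^{kx}$ cancel in $F(\nu)F(t-\nu)/F(t)$, so (\ref{addition}) gives
$$\frac{F(\nu)F(t-\nu)}{F(t)}=\zeta(\nu)-\zeta(\nu-t)+G(t).$$
In terms of the power series $h=F-\zeta$, we obtain
$$\varphi(\Bl W)-\varphi(W)=\int_EQ(TE)\big(h(\nu-t)-h(\nu)+G(t)\big).$$
The proper transform of $E$ has normal class $\nu-t$. Apply this formula once with $t=2u$ for $W_1$, and twice with $t=u$ for $W_2$. In both cases the terms in $h$ add up to $h(\nu-2u)-h(\nu)$, and so they cancel in the difference.
\end{proof}

To see that these differences are plentiful, we need enough Calabi--Yau manifolds.

\begin{lem}\label{span}
Let $V$ range over products of projective spaces of total dimension $m+1$, and let $M_V\subset V$ be a smooth anticanonical divisor. The genera $\varphi(M_V)$ span $R_m$.
\end{lem}
\begin{proof}
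They lie in $R_m$ because $c_1(M_V)=0$. We have
$$\varphi(M_V)=\partial(V):=\int_V\frac{Q(TV)}{F(c_1(V))},$$
which is linear in the Chern numbers of $V$. Products of projective spaces span $MU_*\otimes\Q$. So it suffices to show that $R_m$ lies in the image of $\partial$ on $MU_{2m+2}\otimes\Q$.

Call a class $N\in MU_*\otimes\Q$ special if all its Chern numbers involving $c_1$ vanish. Products of special classes are special, and for special $N$ we have $\partial(\Proj^1\times N)=2\varphi(N)$.

The monomials in the power sums of the Chern roots form a basis of the Chern numbers. For $i\geq2$, let $N_i\in MU_{2i}\otimes\Q$ be the class on which the $i$th power sum is $1$ and the other monomials vanish. It is special, and $\varphi(N_i)$ is the coefficient of $x^i$ in (\ref{log}). The coefficients for $i=2,3,4$ generate $R$. Hence every element of $R_m$ is the genus of a special class.
\end{proof}

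\begin{proof}[Proof that {\rm (2)} implies {\rm (3)}]
Suppose $\gamma$ has a stringy extension to $\mathcal G_s$. The two sides of a classical flop are crepant over a Gorenstein terminal variety, so $\gamma$ agrees on them by (C). By Totaro's theorem, $\gamma=\ell\circ\varphi$ for a linear function $\ell$ on $R[k]_n$.

Let $0\leq t\leq s$, and take $B=(\Proj^1)^t$, so that $\varphi(B)=(2k)^t$. Let $j\in\{2,3\}$ and $m=n-t-j-1$, and suppose $m\geq0$. For $V$ as in Lemma \ref{span}, let $E\subset\Proj^j\times V$ be a smooth anticanonical divisor. By the Lefschetz theorem, it satisfies our standing assumptions. Let $H$ be the pull-back of the hyperplane class of $\Proj^j$.

The general fiber of $E\to\Proj^j$ is an anticanonical divisor $M_V$ with trivial normal bundle. Therefore $u^{j+1}=0$ and $\int_Eu^jQ(TE)=\varphi(M_V)$. Since $G(2u)-2G(u)=cu^2+du^3+O(u^4)$, Lemma \ref{difference} gives
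$$\varphi(W_1)-\varphi(W_2)=\begin{cases}c\,\varphi(M_V),&j=2,\\[2pt] d\,\varphi(M_V)+c\int_Eu^2Q(TE),&j=3.\end{cases}$$
The last integral lies in $R$, because $c_1(E)=0$.

By Corollary \ref{relation}, $\ell$ annihilates $k^t$ times each of these differences. The case $j=2$ and Lemma \ref{span} show that $\ell$ vanishes on $k^tcR_{n-t-3}$. The case $j=3$ then shows that it vanishes on $k^tdR_{n-t-4}$.

So $\ell$ can be nonzero only on monomials which are divisible by $k^{s+1}$, or which involve neither $c$ nor $d$. This is condition (3).
\end{proof}

\begin{rmk}\rm
Excluding strictly log-canonical points, as in \cite{Veys,Veys2}, does not restore (C) and (L). In Example \ref{quartic}, take $E$ instead to be the cone over a smooth plane quartic, with vertex $p$, and choose $S,S',S''$ to avoid $p$. The construction of the crepant morphisms $Z_i\to C(L)$ is unchanged.

The singular locus of each of these threefolds is now the image of the fiber over $p$. Every point of this curve fails to be log-canonical. The maps $Z_i\to C(3L)$ are isomorphisms over a common neighborhood of it. Blowing up the fiber over $p$ in $W_i$ gives log resolutions whose Euler numbers again differ by $8$. So the Euler number has no stringy extension to the $\Q$-Gorenstein threefolds with no strictly log-canonical point.
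\end{rmk}

\section{Comparison With Other Invariants}
\subsection{Stringy Hodge numbers}
For log-terminal varieties, the stringy $E$-function extends all the Hodge numbers at once. Beyond that class, only the birational invariants are left.

\begin{thm}\label{hodge}
Let $n\geq3$. A rational linear combination of Hodge numbers has a stringy extension to all Gorenstein log-canonical $n$-folds if and only if it is equal, on smooth $n$-folds, to a combination of the numbers $h^{p,0}$.
\end{thm}
\begin{proof}
The numbers $h^{p,0}$ are birational invariants, so they extend by evaluation on any resolution.

For the converse write $P_X=\sum h^{p,q}(X)x^py^q$. Let $\mathcal H_m$ be the space of rational polynomials with the symmetries of an $m$-dimensional Hodge diamond. By \cite{KS}, the graded ring $\bigoplus\mathcal H_m$ is generated by $1+xy$ and $x+y$ in degree $1$, and by $xy$ in degree $2$. In particular $\mathcal H_m$ is spanned by the $P_B$ with $\dim B=m$.

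The blow-up formula gives
$$P_{W_1}-P_{W_2}=xy\,\delta,\qquad \delta=P_S-P_{S'}-P_{S''}.$$
By Corollary \ref{relation}, a combination $\gamma$ which extends must vanish on the degree $n$ part of $xy$ times the ideal generated by all such $\delta$.

If $E$ is a quartic surface and $H$ is ample with $H^2=e$, then
$$\delta=-(1+xy)+(e-1)(x+y).$$
Taking $e=4$ and $e=16$, we see that the ideal contains both generators of degree $1$.

Now let $E$ be a quintic threefold and $H$ the hyperplane class. A smooth surface $T\subset E$ has signature $\frac13(p_1(E)\cdot T-T^3)$. Hence $\delta(1,-1)$, which is the signature of $S$ minus those of $S'$ and $S''$, equals $-10$. The generators of degree $1$ vanish at $(1,-1)$, so the ideal also contains the generator of degree $2$.

Thus $\gamma$ vanishes on $xy\,\mathcal H_{n-2}$. This is exactly the subspace of $\mathcal H_n$ on which all $h^{p,0}$ vanish.
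\end{proof}

\subsection{Normal surfaces and cusp forms}
Let $Z$ be any normal surface. Define $f^*K_Z$ by requiring it to have degree zero on the exceptional curves $C_i$ of a log resolution $f:X\to Z$. Let $C_i^o$ be the complement in $C_i$ of the other exceptional curves. By adjunction,
\begin{align}\label{adjunction}
e(C_i^o)=-\alpha_iC_i^2-\sum_{j\neq i}\alpha_j\,C_iC_j.
\end{align}
We call a $\C$-valued invariant $I$ of normal surfaces \emph{polynomial} if, on every log resolution,
\begin{align}\label{poly}
I(Z)=\lambda c_1^2(X)+\mu c_2(X)+\sum_i\big(p(\alpha_i)C_i^2+q(\alpha_i)e(C_i^o)\big)+\sum_{i<j}\psi(\alpha_i,\alpha_j)\,C_iC_j.
\end{align}
Here $\lambda,\mu$ are fixed constants and $p,q,\psi$ are fixed polynomials, with $\psi$ symmetric. Such a formula has no poles, so it needs no correction terms. The invariants $\chi(\OO_X)$ and $K_Z^2$ are of this form.

Let $\mathcal P$ be the space of symmetric complex polynomials satisfying
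\begin{align}\label{three}
\psi(A,B)=\psi(A,A+B)+\psi(A+B,B).
\end{align}
Setting $B=0$ shows that $\psi(A,A)=0$. Setting $A=B=1$ then shows that $\psi(2,1)=0$. For $\psi\in\mathcal P$ put
$$e_\psi(Z)=\sum_i\psi(\alpha_i,1)\,e(C_i^o)+\sum_{i<j}\psi(\alpha_i,\alpha_j)\,C_iC_j.$$

Equation (\ref{three}) is the homogeneous form of the three-term equation of Lewis and Zagier \cite{LZ}. The following description of its polynomial solutions is known; we include the short proof.

\begin{lem}\label{period}
The part of $\mathcal P$ of degree $w$ is isomorphic to the space $S_{w+2}$ of cusp forms of weight $w+2$ for $SL_2(\Z)$.
\end{lem}
\begin{proof}
Compare (\ref{three}) with the same equation at $(-A,A+B)$. Using symmetry, we find that $\psi(A,B)+\psi(-A,B)$ is unchanged by $B\mapsto A+B$. So it does not depend on $B$. Together with symmetry and $\psi(0,0)=0$, this shows that $\psi$ is odd in each variable.

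For such polynomials, symmetry and (\ref{three}) are equivalent to the period relations
$$\psi(A,B)+\psi(-B,A)=0,\qquad\psi(A,B)+\psi(A-B,A)+\psi(-B,A-B)=0.$$
By the Eichler--Shimura--Manin theorem \cite{KZ}, taking the odd period polynomial is an isomorphism from $S_{w+2}$ onto the solutions of degree $w$ which are odd in each variable.
\end{proof}

\begin{thm}\label{surfaces}
The polynomial invariants of normal surfaces which are unchanged by crepant morphisms form the space
$$\C\,\chi(\OO_X)\ \oplus\ \C\,K_Z^2\ \oplus\ \{e_\psi:\psi\in\mathcal P\}.$$
The map $\psi\mapsto e_\psi$ is injective, so the last summand is isomorphic to $\bigoplus_wS_{w+2}$. Its elements vanish on smooth surfaces.
\end{thm}
\begin{proof}
We first check that $e_\psi$ is well defined. Blowing up a point of $C_i\cap C_j$ leaves it unchanged, by (\ref{three}). Blowing up a point of $C_i^o$ leaves it unchanged, by (\ref{three}) at $(\alpha_i,1)$. Blowing up any other point adds $2\psi(2,1)=0$.

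If $Z'\to Z$ is crepant, then on a common log resolution the additional exceptional curves for $Z$ have $\alpha=1$. Including such a curve in the sum does not change it, because $\psi(1,1)=0$. So $e_\psi$ is a crepant invariant, and it vanishes on smooth surfaces.

Conversely, let $I$ be given by (\ref{poly}) and be unchanged by crepant morphisms. After subtracting a combination of $\chi(\OO_X)$ and $K_Z^2$, we may assume $\lambda=\mu=0$. Using (\ref{adjunction}), we may assume $q=0$. Invariance under the three kinds of blow-up gives
\begin{align*}
\psi(A,A+B)+\psi(A+B,B)-\psi(A,B)&=p(A)+p(B)+p(A+B),\\
\psi(A,A+1)&=p(A)+p(A+1),\\
p(2)&=0.
\end{align*}
The first two are polynomial identities, because the labels which occur on repeated blow-ups of a smooth point are Zariski dense. Invariance under the resolution of an ordinary double point gives $p(1)=0$.

Write
$$p(A)=p_0+A\,r(A),\qquad\psi(A,B)=3p_0+A\,r(B)+B\,r(A)+\psi_0(A,B).$$
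The first identity says exactly that $\psi_0\in\mathcal P$. The second becomes
$$r(A+1)-r(A)=p_0+\psi_0(A,1)-\psi_0(A+1,1).$$
So $r(A)=p_0A-\psi_0(A,1)+\kappa$ for a constant $\kappa$. Now $p(1)=2p_0+\kappa$ and $p(2)=5p_0+2\kappa$, so $p_0=\kappa=0$. Substituting in (\ref{poly}) and using (\ref{adjunction}) gives $I=e_{\psi_0}$.

The sum is direct because $\chi(\OO_X)$ and $K_Z^2$ are independent on smooth surfaces. Finally, suppose $e_\psi=0$. The cone over a rational normal curve of degree $m$ has $e_\psi=2\psi(2/m,1)$. So $\psi(A,1)$ vanishes identically.

Now take a projective toric surface with one singular point, resolved by two curves of self-intersection $-l$ and $-m$, where $l,m\geq2$. Its invariant is
$$e_\psi=\psi\Big(\frac{m+1}{lm-1},\frac{l+1}{lm-1}\Big).$$
These points are Zariski dense in the plane, so $\psi=0$.
\end{proof}

\begin{ex}\rm
The cusp form of weight $12$ corresponds to
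$$\psi(A,B)=AB(A^2-B^2)^2(4A^2-B^2)(A^2-4B^2).$$
The cone over a smooth plane sextic is not log-canonical. Its exceptional curve has $\alpha=-3$ and Euler number $-18$, so $e_\psi=604800$. Any multiple of $e_\psi$ can be added to the elliptic genus of \cite{Wa} without affecting its birational invariance or its values on smooth surfaces.
\end{ex}

\begin{rmk}\rm
On log-terminal surfaces, $\psi$ need only be defined for $A,B>0$. The first part of the proof shows that every symmetric solution of (\ref{three}) then gives a crepant invariant
$$\psi(1,1)\,e\big(X\setminus\textstyle\bigcup C_i\big)+e_\psi(Z).$$
The solution $1/AB$ gives (\ref{stringy}). By \cite{LZ}, each even Maass cusp form gives another.

For cyclic quotient singularities, the sums $e_\psi$ are close relatives of Fukuhara's generalized Dedekind symbols \cite{F}. A similar link between blow-up relations and modular symbols appears in the equivariant birational invariants of Kontsevich, Pestun and Tschinkel \cite{KPT}.
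\end{rmk}

\end{document}
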